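\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\re}{\operatorname{Re}}

\title{Spectrally Determined Extensions of Signed Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed directed graph is represented by a Hermitian matrix whose nonzero entries are sixth roots of unity. We prove that almost every signed directed graph of order $n$ is an induced subgraph of one of order $n+o(n)$ that is determined by its spectrum, up to switching isomorphism. Hence $7^{(1-o(1))\binom n2}$ signed directed graphs of order $n$ are determined by their spectra, out of $7^{\binom n2}$ in all. The best previous lower bound known to us is $e^{c\sqrt n}$. The same results hold for signed graphs, with $3$ in place of $7$.

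\medskip\noindent\textit{Keywords:} Gain graphs, Signed graphs, Spectral determination, Eisenstein integers
\end{abstract}

\section{Introduction}

Van Dam and Haemers \cite{vDH} suggested that almost all graphs are determined by their adjacency spectra. This is still open. Koval and Kwan \cite{KK} showed that at least $e^{cn}$ graphs of order $n$ are so determined, and Xiang \cite{X} recently settled the version in which the spectrum of the complement is also given.

Less is known when the edges carry signs or gains. Closed walks may then cancel, and results on graphs need not survive; even a path can have a signed cospectral mate \cite{AHMP}. See \cite{BCKW} for a survey and \cite{HT} for recent characterizations. Wissing and van Dam \cite{WvD} posed the determination problem for \emph{signed directed graphs}, that is, for gain graphs over the sixth roots of unity. They found several infinite families that are determined up to switching isomorphism. The largest, formed by disjoint unions of cliques, has $e^{\Theta(\sqrt n)}$ members of order $n$. We are not aware of a larger one, either for signed digraphs or for signed graphs.

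We show that spectrally determined signed digraphs can look arbitrary on nearly all of their vertices. By Theorem \ref{thm:main}, almost every signed digraph of order $n$ becomes determined by its spectrum after adding $\lceil n/(\log\log n)^{1/3}\rceil$ suitable vertices. Thus the number of spectrally determined switching classes is $7^{(1-o(1))\binom n2}$, and the analogue of the van Dam--Haemers conjecture holds on the logarithmic scale. We do not prove that their proportion tends to one.

The added vertices have two tasks. First, they must be recognizable in every cospectral mate. A prescribed determinant forces the mate to contain some large cliques, and the large eigenvalues force long paths attached to these cliques. The paths then reveal the resolvent at their far ends so precisely that whole pendant subgraphs can be identified. Second, the added vertices must separate the original signed digraph from all its competitors. For this we construct pendant subgraphs with prescribed eigenvalues, at which the characteristic polynomial of the remaining part can be read off.

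Several ingredients have precedents. Koval and Kwan also use the product of the nonzero eigenvalues, and also explore a graph one vertex at a time. The study of cospectral mates through lattices of walk vectors goes back to Wang and Xu \cite{WX}. Bounding the number of exceptional primes and treating each by anti-concentration is a technique also found in \cite{X}. Our use of long paths is related to Hochstadt's theorem \cite{H} that half of a Jacobi matrix and its spectrum determine the other half. Other sources are named where they are used.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:ext} gives a typical signed digraph the arithmetic properties that we need, and Section \ref{sec:blocks} constructs the pendant subgraphs. Section \ref{sec:force} shows that the spectrum detects them. The main theorem is proved in Section \ref{sec:main}, after which we list some open questions.

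\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Let $\omega=e^{\pi i/3}$ and $\cO=\Z[\omega]$, with unit group $\T_6$. A number, vector or matrix is \emph{admissible} if its entries lie in $\T_6\cup\{0\}$. We identify a \emph{signed digraph} $\Phi$ with its Eisenstein matrix \cite{WvD}, which is an admissible Hermitian matrix with zero diagonal. Its characteristic polynomial is $\chi_\Phi\in\Z[x]$.

\begin{definition}
Two signed digraphs are \emph{switching isomorphic} if one is obtained from the other by conjugating with a monomial matrix over $\T_6$, and possibly taking complex conjugates. A signed digraph is \emph{DES} if it is switching isomorphic to every signed digraph with the same spectrum.
\end{definition}

All arguments below apply to signed graphs as well, on replacing $\cO$, $\T_6$ and the number $7$ of admissible values by $\Z$, $\{\pm1\}$ and $3$. Throughout, $n$ is sufficiently large and
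\[b=\bigl\lfloor n/\sqrt{\log\log n}\bigr\rfloor .\]

\subsection{Bridges and tails}

If the vertex $v$ has column $y$ in $\Phi-v$, then $G_v=\chi_{\Phi-v}/\chi_\Phi=((x-\Phi)^{-1})_{vv}$ satisfies
\begin{equation}\label{eq:schur}
1/G_v=x-y^*\bigl(x-(\Phi-v)\bigr)^{-1}y .
\end{equation}
To \emph{attach} a rooted signed digraph $\Gamma$ at $v$ is to join its root to $v$ by an edge of gain $1$. Write $G_\Gamma$ for the function $G$ of its root in $\Gamma$. By Schur complementation, attaching $\Gamma_j$ at $v_j$ for all $j$ gives the characteristic polynomial
\begin{equation}\label{eq:bridge}
\prod_j\chi_{\Gamma_j}\cdot\sum_S(-1)^{|S|}\chi_{\Phi-\{v_j:\,j\in S\}}\prod_{j\in S}G_{\Gamma_j},
\end{equation}
where index sets $S$ in which two of the $v_j$ coincide contribute zero.

We call $\Phi$ \emph{unimodular} if $\det(\Phi+I)=\pm1$. A rooted graph $\Gamma$ \emph{pins} if $\chi_\Gamma(-1)=0$ and $\Gamma$ without its root is unimodular. Attaching such a graph at $v$ has the same effect on $|\det(\Phi+I)|$ as deleting $v$. A path of order $2\bmod3$, rooted at an end, pins.

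The \emph{tail} $T_D$ consists of a path on $D$ vertices, called its handle, and three vertices $\alpha,\beta,\gamma$. The first vertex of the handle is the root, the last is adjacent to $\alpha$ and $\beta$, and the remaining edges are $\alpha\beta$ and $\alpha\gamma$.

\begin{lemma}\label{lem:tail}
Let $D\equiv1\pmod3$ and $\tau_D=\chi_{T_D}$. Then $T_D$ pins, and the unit vector of its root generates all integer vectors over $\Z[T_D]$. Over any field, $-1$ is the only common root of $\tau_D$ and $\tau_{D+3}$.
\end{lemma}
\begin{proof}
The root generates successively the handle, $e_\alpha+e_\beta$, $e_\gamma$ and $e_\alpha$. We have $\tau_{j+1}=x\tau_j-\tau_{j-1}$, with $\tau_0=x^3-2x$ and $\tau_1=x^4-4x^2-2x+1$. Thus the values $\tau_j(-1)$ repeat $1,0,-1$, and $\tau_D(1)=\pm4$. Over no field do $\tau_0,\tau_1$ have a common root, so neither do $\tau_D,\tau_{D+1}$. Now use $\tau_{D+3}=(x^2-1)\tau_{D+1}-x\tau_D$.
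\end{proof}

\subsection{Classical tools}

Besides interlacing, Weyl's inequalities and the prime number theorem for progressions, we use the following facts.
\begin{enumerate}[label=(\alph*)]
\item\label{odl} A random vector over a field, whose entries are independent and take no value with probability above $p$, lies in a given subspace of codimension $c$ with probability at most $p^c$ (cf.\ \cite{O}).
\item\label{elo} A uniformly random subset of $D$ nonzero real numbers has a given sum with probability $O(D^{-1/2})$ \cite{E}.
\item\label{paley} For each odd prime $c$ there is a $(0,\pm1)$-matrix $C$ of order $c+1$ with $CC^\top=cI$ \cite{P}.
\item\label{nt} Every integer $N\ge3$ is a sum of $O(1)$ primes \cite{Na}, and has $\exp(O(\log N/\log\log N))$ divisors \cite{HW}.
\item\label{sz} A nonzero polynomial of degree $d$ over a field vanishes with probability at most $d/s$ when its variables are drawn independently and uniformly from sets of size at least $s$ \cite{S}.
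\end{enumerate}

\section{Unimodular extensions with few generators}\label{sec:ext}

\subsection{Nullities modulo primes}

Let $\Phi$ have vertex set $V$, with $|V|\le 2n$, and let $\Lambda$ be a $\Phi$-invariant direct summand of the $\cO$-module $\cO^V$. A \emph{point} is a prime ideal $\fp$ of $\cO[x]$. We write $F$ for its residue field and $\theta\in F$ for the image of $x$. An \emph{eigenfunctional} at $\fp$ is an $\cO$-linear map $\varphi:\Lambda\to F$ with $\varphi\Phi=\theta\varphi$.

For a list $Y$ of vectors in $\Lambda$, let $c(\fp;Y)$ be the dimension of the space of eigenfunctionals that vanish on $Y$. The list generates $\Lambda$ over $\cO[\Phi]$ exactly when all these numbers are zero. For the empty list we write $c(\fp)$; this is the nullity of $\theta-\Phi$ on $\Lambda\otimes F$.

Let $\gamma$ be the largest value of $c(\fp;Y)$ in characteristic zero. A point is \emph{critical} if $c(\fp;Y)>\gamma$, or if it has characteristic zero and $c(\fp;Y)>0$.

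\begin{lemma}\label{lem:critical}
Suppose that $|Y|=O(n)$, and that $\Phi$ and $Y$ have entries $n^{O(1)}$ in some basis of $\Lambda$. Then there are at most $n^4$ critical points.
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic polynomial of $\Phi$ on $\Lambda$. The minors of $[\,x-\Phi\mid Y\,]$ of order $\deg\chi-\gamma$ do not all vanish at any root of $\chi$. Hence some combination $g$ of them, with coefficients in $\{0,\dots,2n\}$, is coprime to $\chi$. The resultant of $\chi$ and $g$ is nonzero and has modulus $n^{O(n^2)}$. Every point with $c(\fp;Y)>\gamma$ contains it. So $O(n^2\log n)$ characteristics occur, and in each characteristic $O(n)$ points contain $\chi$.
\end{proof}

Bordering a square matrix raises its nullity by at most one. It lowers the nullity if the new column is outside the column space and the new row is outside the row space. We apply this while exposing vertices one at a time, as in \cite{CTV}.

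\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, a uniformly random signed digraph $X$ of order $n$ is connected, has $\|X\|\le n^{0.8}$, has $O(n^{0.7})$ eigenvalues in $[-n^{0.2},n^{0.2}]$, and satisfies $c(\fp)=O(\log n)$ at every point, for $\Lambda=\cO^n$.
\end{lemma}
\begin{proof}
Connectedness is standard, and the norm bound follows from $\mathbb E\operatorname{tr}X^4=O(n^3)$.

Let $k=\lceil n^{0.7}\rceil$ and take $n-k$ columns of $X$. Once row $j$ is deleted, column $j$ is independent of the others, whose span has codimension at least $k$. By Chebyshev's inequality, its squared distance from their span is at least $k/2$ with probability $1-O(1/k)$. With high probability at most $k$ columns fail this, and we discard them. The sum of the inverse squares of the remaining singular values equals the sum of the inverse squared distances \cite{TV}, so it is at most $2n/k$. Hence $O(n^{0.7})$ singular values are at most $n^{0.2}$, and by interlacing the same holds for $X$.

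Finally, put $h=\lceil20\log n\rceil$. By \ref{odl} and Lemma \ref{lem:critical}, except with probability $2n^5(2/3)^h=o(1)$, each newly exposed vertex lowers $c(\fp)$ at all critical points with $c(\fp)\ge h$. By induction, $\gamma\le h$ and $c(\fp)\le h+1$ throughout.
\end{proof}

We call $X$ \emph{typical} if it has these four properties.

\subsection{Prescribing the determinant}

The next proof glues lattices along their discriminant forms, in the manner of \cite{Ni}, while controlling the size of the entries.

\begin{proposition}\label{prop:tune}
A typical $X$ is an induced subgraph of a connected unimodular signed digraph with $O(\log^2n)$ further vertices.
\end{proposition}
\begin{proof}
We enlarge the Hermitian matrix $N=X+I$, at first allowing arbitrary entries from $\cO$. If $N$ is singular modulo $2$, choose $j$ in the support of a null vector, and border $N$ by the column $3e_j$ and the diagonal entry $1$. This lowers the nullity modulo $2$ and preserves it modulo the prime above $3$. The column $2e_j$ does the opposite. After $O(\log n)$ steps, $\Delta=\det N$ is coprime to $6$, and the nullity modulo every prime is at most some $h=O(\log n)$.

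For each prime $\ell\mid\Delta$, the Gram--Schmidt process diagonalizes $N$ over $\cO\otimes\Z_\ell$. The diagonal entries lie in $\Z_\ell$, and at most $h$ are nonunits. By the Chinese remainder theorem there are vectors $a_1,\dots,a_h$ over $\cO$ and reduced fractions $u_i/d_i$ such that
\[a_i^*N^{-1}a_j\equiv\delta_{ij}\,u_i/d_i\pmod{\cO},\qquad \prod_i d_i=|\Delta|.\]
For each $i$, take a prime $q$ with $q\equiv u_i\pmod{d_i}$ and $q\equiv3\pmod4$. One of $\pm d_i$ is a square modulo $q$. So there is a symmetric integer $2\times2$ matrix $S_i$ with first entry $q$ and determinant $\pm d_i$. It satisfies $S_i\equiv u_i\alpha_i\alpha_i^\top\pmod{d_i}$ for some $\alpha_i\in\Z^2$. After Lagrange reduction, we may assume that its entries are $O(d_i)$.

Let $B$ have the $2h$ columns $\alpha_{i1}a_i,\alpha_{i2}a_i$. Reduce them modulo the columns of $N$, so that the entries of $N^{-1}B$ have modulus at most $1$. Then $C=B^*N^{-1}B-\bigoplus_iS_i/d_i$ is Hermitian over $\cO$. The matrix $\left[\begin{smallmatrix}N&B\\B^*&C\end{smallmatrix}\right]$ has entries $O(n^2)$ and determinant $\Delta\prod_i(\pm1/d_i)=\pm1$.

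It remains to make the entries admissible. The operations
\[N\mapsto\begin{bmatrix}N+yy^*&y\\y^*&1\end{bmatrix},\qquad
N\mapsto\begin{bmatrix}N-yz^*-zy^*&y&z\\y^*&0&-1\\z^*&-1&0\end{bmatrix}\]
preserve $|\det N|$. Use the second, with $z=e_v$ and $y$ a multiple of $e_v$, to make each added diagonal entry $0$ or $1$. Next, write the off-diagonal part of an added column $v$ as $a_0+2a'$, where $a_0$ is admissible and $a'$ vanishes at the entries that were admissible already. Apply the second operation with $(y,z)=(a',2e_v)$. Reduce the new entry $2$, at position $(w,v)$ say, by applying it with $(y,z)=(e_w,e_v)$. An inadmissible entry of modulus $t$ has now moved to a new column, where its modulus is at most $(t+1)/2$. So $O(\log n)$ rounds suffice for each of the $O(\log n)$ columns.

The first operation, with $y=e_v$, turns each zero on the diagonal into $1$. The submatrix $X+I$ was never changed. Subtract $I$ and keep the component that contains $X$.
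\end{proof}

\subsection{Limiting the number of generators}

\begin{proposition}\label{prop:gen}
There is an absolute constant $r$ with the following property. Let $\Phi$ be unimodular, with $|V|\le3n/2$, and let $Q\subseteq V$ with $|Q|\ge\sqrt n$. Let $\Lambda=\Lambda_0\oplus\cO^Q$ be invariant, where $\Lambda_0$ is a direct summand of $\cO^{V\setminus Q}$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ has entries $n^{O(1)}$ in a basis made up of a basis of $\Lambda_0$ and the $e_q$, $q\in Q$;
\item the $e_q$ generate $\Lambda$ over $\cO[\Phi]$;
\item at every point, $c(\fp)\le c=o(n)$, and the null vectors of $\theta-\Phi$ in $\Lambda\otimes F$ that vanish on $Q$ form a space of dimension at most $3$.
\end{enumerate}
Then one can add a set $U$ of $O(c+n^{0.15})$ vertices, and edges of gain $1$ from $U$ to $Q\cup U$, so that the result is unimodular, has no new components, and $\Lambda\oplus\cO^U$ is generated by $r$ vectors in $\{0,1\}^{Q\cup U}$, each with at least two ones.
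\end{proposition}
\begin{proof}
Each step adds a vertex with a column $y\in\{0,1\}^Q$, attaches a tail $T_D$ with $D\equiv1\pmod 3$ at it, and puts all new vertices in $Q$. This preserves unimodularity, (i), (ii) and the bound $3$ in (iii). By unimodularity, $c(\fp)=0$ whenever $\theta=-1$.

If $\tau_D(\theta)\ne0$, eliminating the tail shows that the step acts on $c(\fp)$ as a bordering by $y$. If $\tau_D(\theta)=0$, the tail has a one-dimensional null space that is nonzero at its root, by Lemma \ref{lem:tail}. Null vectors then vanish at the new vertex, and $c(\fp)$ is unchanged.

Suppose that we have numbers $\varepsilon_\fp$ and an integer $k$ with the following properties, for a uniformly random $y$. Any $j$ independent eigenfunctionals at $\fp$ all vanish on $y$ with probability at most $\varepsilon_\fp^j$. The row $y^*$ annihilates the null space with probability at most $\varepsilon_\fp^{c(\fp)-3}$. The sum of $\varepsilon_\fp^k$ over the critical points is at most $1/4$. By \ref{odl}, we may always take $\varepsilon_\fp=1/2$ and $k=\lceil5\log_2n\rceil$. Two procedures are then available. In both we exclude the negligible event that a vector has fewer than two ones.

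\emph{Reduction.} Choose $y$ so that bordering by it lowers the nullity at every critical point with $c(\fp)\ge k+3$. Use the tails $T_D$ and $T_{D+3}$ alternately. By Lemma \ref{lem:tail}, the nullity at such a point never rises, and falls in one of any two consecutive steps. After $2c$ steps we have $\gamma\le k+3$, and this persists. From then on all points with $c(\fp)\ge k+4$ are critical. After $6c$ further steps, $c(\fp)\le k+4$ everywhere.

\emph{Generation.} Now adjoin vectors to a list $Y$ in batches of $k$, each batch chosen to lower $c(\fp;Y)$ at all critical points. After $k+4$ batches we have $\gamma=0$, and after $k+4$ more the list generates.

Run both procedures with $D=1$ and $k=\lceil5\log_2n\rceil$. Add the resulting $O(\log^2n)$ generators as columns of new vertices. Give these and all later vertices tails with $D\sim n^{0.1}$, and call each such vertex together with its tail an \emph{arm}. All nullities are now $O(\log^2n)$. We claim that from here on $k=300$ will do. A second run of the two procedures then finishes the proof, with $r=2\cdot300\cdot304$.

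A nonzero eigenfunctional is nonzero on some arm. A null vector that vanishes on all arms is annihilated by the generators, so it vanishes on $Q$. On the last arm where an eigenfunctional or null vector is nonzero, its values satisfy the eigenvalue equations of the tail, undisturbed by later vertices. By Lemma \ref{lem:tail} these equations have a one-dimensional solution space. The values $z_i$ on the handle satisfy $\theta z_i=z_{i-1}+z_{i+1}$, and no two consecutive ones vanish. We may therefore choose bases whose members have different last arms (for null vectors, modulo a space of dimension at most $3$), and expose $y$ arm by arm. So we may take for $\varepsilon_\fp$ the largest probability that a random subset of the $z_i$ has a given sum.

In characteristic zero this is $O(D^{-1/2})$, by \ref{elo}. In characteristic $\ell$, let $d=[\F_\ell(\theta):\F_\ell]$, and scale the $z_i$ into $\F_\ell(\theta)$. The $\F_\ell$-span of any $2j$ consecutive values contains $z,\theta z,\dots,\theta^{j-1}z$ for some $z\neq0$. If $d\ge\log_2n$, this gives $\varepsilon_\fp\le1/n$. Otherwise the handle contains $m\ge n^{0.09}$ disjoint bases of $\F_\ell(\theta)$. Fourier inversion and H\"older's inequality, as in \cite{Ha}, give
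\[\varepsilon_\fp\le\Bigl(\frac1\ell\sum_{t\bmod\ell}|\cos(\pi t/\ell)|^m\Bigr)^d\le(\ell^{-1}+m^{-1/2})^d\le\max\{\ell^{-d/2},n^{-1/50}\}.\]
At most $2\ell^d$ points have given $\ell$ and $d$. Hence the sum of $\varepsilon_\fp^{300}$ over the critical points is at most $n^{-2}+\sum_{\ell,d}2\ell^{-149d}<1/4$, as claimed.
\end{proof}

\section{Blocks and screens}\label{sec:blocks}

\subsection{Blocks}

The pendant subgraphs will be identified through a sublattice that can be placed among the coordinates in only one way.

\begin{definition}
An integer vector $W$ is \emph{rigid} if it has an entry $1$ and an entry at least $5$, and its coordinates fall into groups of size at least $200$ such that the lattice $W^\perp$ is generated by the differences $e_i-e_j$ within groups, together with $(0,\pm1)$-vectors having at most one nonzero entry in each group.
\end{definition}

For example, repeating each entry of $(1,1,2,3,5)$ two hundred times gives a rigid vector. We also need one whose norm is superexponential in its length; compare \cite{AV}.

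\begin{lemma}\label{lem:W}
For every constant $C$ there is a rigid vector $W$ of length $w=O(\log n/\log\log n)$, with $O(w)$ generators as above, such that $|W|^2$ is a prime between $n^C$ and $n^{O(1)}$.
\end{lemma}
\begin{proof}
Take a prime $\kappa\asymp(\log n)^{1/5}$, put $L=\lceil C\log n/\log\kappa\rceil$, and start with the entries $x_i=\kappa^i$ for $0\le i\le L$. Given an odd prime $d$ and a batch of at most $d+1$ indices, we may append the $d+1$ entries of $y=\sum x_ih_i$, where the $h_i$ are distinct rows of the matrix in \ref{paley}. This adds $d\sum x_i^2$ to the squared norm.

Do this first with $d=\kappa$, for batches that partition the indices $i<L$. Then $x_{i+1}=h_i\cdot y$, and the squared norm is below $2\kappa^{2L}$. Every nonnegative integer below $\kappa^{2L+2}$ equals $\sum\delta_ix_i^2$ with $0\le \delta_i<\kappa^2$. By \ref{nt}, each $\delta_i$ is a sum of $O(1)$ odd primes and ones. Realize the ones by copies of $x_i$ and the primes by further batches. With $O(L+\kappa^4)$ entries, we thus reach any squared norm $N$ with $2\kappa^{2L}\le N<\kappa^{2L+2}$.

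The relations used have coefficients $0,\pm1$ and imply $x_{i+1}=\kappa x_i$. They express all entries integrally in terms of $x_0$, so they generate the orthogonal lattice. Choose $N$ with $200N+1$ prime. Repeat $x_0$ exactly $201$ times and every other entry $200$ times.
\end{proof}

\begin{definition}
A \emph{block} is a unimodular signed graph $B$ of order $O(b)$, with nonzero $(0,\pm1)$-vectors $y_0,\dots,y_r$, such that the following holds. The vertex set is the disjoint union of a set $Q$ and classes $a$ that carry rigid vectors $W_a$; there may be no classes. The vectors $y_1,\dots,y_r$ have at least two nonzero entries each, and generate $\bigoplus_aW_a^\perp\oplus\Z^Q$ over $\Z[B]$.

A block is a \emph{screen} for $\Theta\subset\mathbb R$ if, for each $\theta\in\Theta$, it has a $\theta$-eigenvector that is orthogonal to $y_1,\dots,y_r$ but not to $y_0$.
\end{definition}

\subsection{Prescribing eigenvalues}

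Put $K=n^{0.4}$. A \emph{word} is a sequence $c=(c_1,\dots,c_s)$ of primes in $[K,20K]$. Let $J_c(x)$ be the tridiagonal matrix with diagonal entries $x-c_j/x$ and off-diagonal entries $-1$. Then $x^s\det J_c(x)$ is the characteristic polynomial of a path with pendant edges of weights $\sqrt{c_j}$. Its roots are nonzero and simple, and each is within $2$ of some $\pm\sqrt{c_j}$. Put
\[\phi=x-\frac{x}{x^2-1},\qquad t_c(x)=(x^2-1)^{2s}\phi^s\det J_c(\phi).\]
As $\phi$ takes every real value at three distinct real points, $t_c$ is a monic integer polynomial of degree $6s$ with simple real roots.

A word $(c_1,c_2,c_3)$ is \emph{short} if $c_1<c_3<c_2\le2K$. In that case $x^3\det J_c(x)$ is the cubic
\[(y-c_1)(y-c_2)(y-c_3)-y(2y-c_1-c_3),\qquad y=x^2.\]
An integer root would lie in $[K/2,3K]$ and divide $c_1c_2c_3$. It would thus be one of the $c_j$, none of which is a root. These cubics are therefore irreducible, and their constant terms are distinct. So they, and the corresponding $t_c$, are pairwise coprime. There are more than $n^{1.1}$ short words.

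\begin{proposition}\label{prop:screen}
Take at most $20n^2/(b\log n)$ distinct short words, and two words of lengths $b$ and $b-1$. Then there is a screen for the set of all roots of their polynomials $t_c$.
\end{proposition}
\begin{proof}
Treat the short words and the two long words as separate families. To each family add one word, of length $O(K^2)$, so that the total number of occurrences of each prime $p$ is divisible by $p+1$. Represent each word by a path with one vertex per letter. Split the vertices with letter $p$ into batches of $p+1$, and join each batch to $p+1$ new vertices by the matrix in \ref{paley}. Finally, attach a path of order $2$ at every vertex. The resulting signed graph $Y$ is unimodular.

Consider $\theta-Y$ over a field whose characteristic is not a letter. Elimination shows that it is nonsingular if $\theta^2=1$ or $\phi(\theta)=0$. Otherwise its null space is the direct sum of those of the matrices $J_c(\phi(\theta))$. Each of these is zero or is spanned by a vector with nonzero first entry.

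For the short family, take $W$ from Lemma \ref{lem:W}, with $|W|^2$ exceeding $20K$ and the moduli of all resultants of two of the cubics. For the long family, take the rigid vector of constant length. In any characteristic that divides $|W|^2$, the nullity of $\theta-Y$ is then at most $3$. No characteristic divides both norms.

Replace each $Y$ by $Y\otimes I$, so that every vertex becomes a class that carries $W$, and take the disjoint union. For each class and each generator of $W^\perp$, add a vertex with that column and attach $T_1$ at it. Let $Q$ consist of these vertices and their tails. The result is unimodular, and its order is
\[O(b)+O\Bigl(\Bigl(\frac{n^2}{b\log n}+K^2\Bigr)\frac{\log n}{\log\log n}\Bigr)=O(b).\]

We apply Proposition \ref{prop:gen} with $\Lambda_0=\cO\otimes\bigoplus_aW_a^\perp$. Conditions (i) and (ii) are clear. A null vector that vanishes on $Q$ is annihilated by all generators, so it equals $\xi_aW_a$ on each class $a$, where $(\theta-Y)\xi=0$. It lies in $\Lambda_0\otimes F$ only if $\xi_a|W_a|^2=0$ for all $a$. So (iii) holds with $c=O(b)$. Since everything is real, the vectors $y_1,\dots,y_r$ that we obtain generate the required lattice over $\Z[B]$.

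For each given word, choose in the class of its first letter a coordinate at which $W$ equals $1$. Let $y_0$ be the indicator vector of these coordinates. For a root $\theta$ of $t_c$, let $\xi$ be the eigenvector of $Y$ that comes from $J_c$. Then $\xi\otimes W$, extended by zeros, is an eigenvector as required.
\end{proof}

\subsection{Separating polynomials}

A screen has only $o(n)$ eigenvalues. Nevertheless, they suffice to distinguish a large part of any given family of characteristic polynomials.

\begin{proposition}\label{prop:hash}
Let $|\cT|\le e^{2n^2}$. For $X\in\cT$, let $F_X$ be a vector of integer polynomials of degree at most $2n$, with coefficients $n^{O(n)}$. Then there are a screen for some set $\Theta$, and $\cT'\subseteq\cT$ with $|\cT'|\ge2^{-2n-2}|\cT|$, such that for $X,X'\in\cT'$ the vectors $F_X,F_{X'}$ are equal whenever they agree on $\Theta$.
\end{proposition}
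\begin{proof}
Take $2n+1$ short words, and for the $i$-th a root $\theta_i$ of its polynomial with $\xi_i=\phi(\theta_i)>0$. The values at the $\theta_i$ determine $F_X$. Let $\cT_i(X)$ be the set of all $X'$ for which $F_{X'}$ agrees with $F_X$ at $\theta_1,\dots,\theta_i$. Put $\sigma=(b\log n)/10$ and
\[I(X)=\{i:\ |\cT_i(X)|<e^{-\sigma}|\cT_{i-1}(X)|\}.\]
Then $|I(X)|\le2n^2/\sigma$. Some set $I$ equals $I(X)$ for a proportion at least $2^{-2n-1}$ of $\cT$, and we consider only those $X$. For $i\notin I$, call a value at $\theta_i$ a \emph{rival} of $X$ if it differs from $F_X(\theta_i)$ and is taken by a proportion at least $e^{-\sigma}$ of $\cT_{i-1}(X)$. Each $X$ has at most $(2n+1)e^\sigma$ rivals.

Fix at least $n^{0.19}$ primes in $[10K,20K]$ that differ pairwise by at least $100\sqrt K$. Let $c$ be a word of length $b$ in these primes, and let $c^-$ be obtained by deleting its first letter. Then
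\[\frac{t_c(\theta_i)}{t_{c^-}(\theta_i)}=(\theta_i^2-1)^2\,\xi_i\Bigl(a_1-\frac1{a_2-\cdots}\Bigr),\qquad a_j=\xi_i-c_j/\xi_i .\]
Here $|a_j|\ge2$, and different letters give values of $a_j$ more than $2$ apart. So the pair $(t_c(\theta_i),t_{c^-}(\theta_i))$ determines $c$.

Let $\delta$ be a nonzero entry of the difference between $F_X(\theta_i)$ and a rival. It is an algebraic integer in a field of degree at most $18$, with conjugates $n^{O(n)}$. By \ref{nt}, applied to its norm, it has $e^{O(n)}$ ideal divisors. Each has $n^{O(1)}$ generators with conjugates $n^{O(n)}$. Indeed, their logarithmic embeddings lie in a box of side $O(n\log n)$, and a unit cube contains boundedly many of them. Hence only $e^{O(n)}$ words $c$ have both $t_c(\theta_i)$ and $t_{c^-}(\theta_i)$ dividing $\delta$.

There are at least $n^{0.19b}$ words, which is far more than $e^{\sigma+O(n)}$. So for some $c$, at least half of our $X$ have no rival for which this divisibility holds. Let $\cT'$ consist of them. Apply Proposition \ref{prop:screen} to $c$, $c^-$ and the short words indexed by $I$.

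Suppose that $X,X'\in\cT'$, and that $F_X-F_{X'}$ is nonzero but vanishes on $\Theta$. Let $i$ be the first index with $F_X(\theta_i)\ne F_{X'}(\theta_i)$. Then $i\notin I$, so $F_{X'}(\theta_i)$ is a rival of $X$. But $t_c$ and $t_{c^-}$ both divide $F_X-F_{X'}$ in $\Z[x]$, a contradiction.
\end{proof}

\section{Structure forced by the spectrum}\label{sec:force}

\subsection{Ports and assemblies}

Let $H$ be a signed digraph with a set $P$ of labelled vertices, called \emph{ports}. Its \emph{profile} is the family $(\chi_{H-S})_{S\subseteq P}$. Put $A=H-P$, let $y_u$ be the column of the port $u$ in $A$, and set
\[k_{uv}(x)=H_{uv}+y_u^*(x-A)^{-1}y_v\qquad(u,v\in P).\]
The principal minor of $xI-(k_{uv})$ on $S$ is $\chi_{H-(P\setminus S)}/\chi_A$. The \emph{cyclic products}
\[k_{uu},\qquad k_{uv}k_{vu},\qquad k_{uv}k_{vw}k_{wu}+k_{uw}k_{wv}k_{vu}\]
are fixed polynomials in $x$ and these minors, so the profile determines them.

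Given a signed digraph with nonzero admissible vectors $y_j$, its \emph{standard ports} are new vertices $q_j$ with columns $y_j$, mutually joined by edges of gain $1$, and for $j\ge1$ further new vertices $p_j$ with columns $y_j$. From now on, primed symbols refer to a second signed digraph $H'$ with the same port labels.

\begin{lemma}\label{lem:ports}
Suppose that the cyclic products among a set of standard ports of $H$ are the same in $H'$. After switching at these ports of $H'$, they induce the same graph as in $H$, and $p_j,q_j$ have the same column $y_j'$. Moreover, $A^ky_j\mapsto A'^ky_j'$ extends to a $\Z$-linear map $\psi$ that preserves $\re\langle\cdot,\cdot\rangle$ and satisfies $\psi A=A'\psi$.
\end{lemma}
\begin{proof}
The values at infinity show that the ports have the same adjacencies, and that all triangles on the $q_j$ have gain $1$. So we can switch the edges among the $q_j$ to gain $1$. The leading coefficients at infinity give equality in the Cauchy--Schwarz inequality for the columns of $p_j$ and $q_j$, so we can switch $p_j$ to make them equal.

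For real $x$, put $s_{ij}=y_i^*(x-A)^{-1}y_j$. The cyclic products include $s_{ii}$, and for $i\ne j$ they include $|s_{ij}|^2$ and $|1+s_{ij}|^2$. Thus $\re s'_{ij}=\re s_{ij}$. Expanding in $1/x$, the two families of vectors have the same real Gram matrix.
\end{proof}

An \emph{$(m,L)$-lollipop} is a path on $L$ vertices, rooted at its last vertex, whose first vertex is joined to all vertices of a clique of order $m$. Put $M=n/(\log\log n)^{2/5}$, so that $b=o(M)$.

\begin{definition}\label{def:assembly}
An \emph{assembly} is a signed digraph of order at most $2n$ that is built as follows.
\begin{enumerate}[label=(\roman*)]
\item Start with a possibly empty \emph{core}. This is a signed digraph with $O(1)$ ports, each of degree at least $2$, whose deletion leaves it unimodular. It has norm $O(b)$, and $O(b)$ eigenvalues in $[-n^{0.2},n^{0.2}]$.
\item Add $O(1)$ blocks with their standard ports. Join each piece after the first to an earlier piece by one edge of gain $1$ between ports. Call the result $H$, with ports $P=\{u_1,\dots,u_\rho\}$, $\rho\ge2$.
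\item Attach an $(M_i,L_i)$-lollipop at each $u_i$. Here $M_i\sim M$, the differences between the $M_i$ lie between $n^{0.6}$ and $O(n^{0.6})$, $L_i\equiv1\pmod3$, and $L_i\ge C_0L_{i-1}$ with $L_0=b$.
\end{enumerate}
The constant $C_0$ is sufficiently large in terms of the implied constants.
\end{definition}

For the rest of this section, $\Phi$ is an assembly and $\Phi'$ is any signed digraph cospectral with it. Implied constants do not depend on $C_0$.

\subsection{Cliques and paths}

We first describe the large eigenvalues of $\Phi$. Let $H_0$ be obtained by deleting the cliques of the lollipops, and let $v_i$ be the neighbour of the $i$-th clique. Then $\|H_0\|=o(M)$. On vectors that are constant on the cliques, $\Phi$ differs from $\operatorname{diag}(M_i-1)\oplus H_0$ by $O(\sqrt n)$ in norm. So $\Phi$ has eigenvalues $\lambda_i=M_i+O(\sqrt n)$, and all others are $o(M)$. Eliminating the cliques from the eigenvalue equation gives
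\begin{equation}\label{eq:outlier}
\lambda_i-M_i+1=M_i\bigl((\lambda_i-H_i)^{-1}\bigr)_{v_iv_i},\qquad
H_i=H_0+\sum_{j\ne i}\frac{M_j}{\lambda_i-M_j+1}e_{v_j}e_{v_j}^* .
\end{equation}
The coefficients in the sum have moduli between $n^{0.3}$ and $2n^{0.4}$, so $\|H_i\|=o(M)$. By \eqref{eq:schur}, the resolvent entry is $(1+o(1))/\lambda_i$ and exceeds $1/\lambda_i$. Hence $\lambda_i=M_i+o(1)$ and $\lambda_i\notin\Z$.

\begin{lemma}\label{lem:cliques}
After switching, $\Phi'+I$ has $\rho$ disjoint classes of equal columns, of sizes $M_i'\sim M$. There are no edges between these cliques, and each has exactly one neighbour outside it.
\end{lemma}
\begin{proof}
Keep one vertex from each clique of $\Phi$. The lollipops become paths that pin, so the result is unimodular. Hence $\Phi+I$ has nullity $\sum(M_i-1)$. Summing its principal minors of maximal rank, the product of its nonzero eigenvalues is $\pm\prod M_i$. The same two facts hold for $N=\Phi'+I$. The principal minors of $N$ of order $\operatorname{rank}N$ are integers. They are nonzero exactly on the column bases, and then all have the same sign. Therefore
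\begin{equation}\label{eq:bases}
N\text{ has at most }\textstyle\prod_i M_i\text{ column bases.}
\end{equation}
Also, a set of columns of rank $j\le\rho$ has at most $(j+o(1))M$ elements. Indeed, its size is the trace of a principal submatrix of rank at most $j$, whose eigenvalues are at most $(1+o(1))M$.

Let $S$ be the complement of a basis, so that $|S|\sim\rho M$. For $v\in S$, let $m(v)$ be the number of columns in $S$ that are parallel to column $v$. Distinct independent subsets of $S$ extend, outside $S$, to distinct bases. Counting ordered independent $\rho$-tuples gives
\[\sum_{v\in S}\bigl(|S|-m(v)\bigr)\cdot\bigl((\rho-2)!-o(1)\bigr)M^{\rho-2}\le\rho!\prod_i M_i .\]
So the average of $m(v)$ is at least $(1-o(1))M$, while its maximum is at most $(1+o(1))M$. It follows that $N$ has $\rho$ parallel classes of sizes $M_i'\sim M$. Since $N$ has unit diagonal, we can switch so that the columns in each class are equal. An edge between two classes would give an eigenvalue of at least $(2-o(1))M$, so there is none.

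Choose a representative column from each class. If a column $w$ is a combination of these with coefficients $c_i$, then the $c_i$ are admissible and $1=N_{ww}=\sum|c_i|^2$. So $w$ belongs to one of the classes. Consequently, if the representatives and the columns outside the classes were dependent, then two different bases would contain all representatives. This would give $2\prod M_i'$ bases, contrary to \eqref{eq:bases}. The nullity of $N$ is thus $\sum(M_i'-1)$, and $\sum M_i'=\sum M_i$.

Each class has an outside neighbour, since otherwise the integer $M_i'-1$ would be an eigenvalue. Suppose that there are more than $\rho$ pairs of a class and an outside neighbour. Take the subgraph induced by the classes and at most $\rho+1$ outside vertices that account for $e>\rho$ such pairs. Let $C$ be the matrix of these vertices, and let $B$ record their gains to the classes. On vectors that are constant on the classes, the subgraph has trace $\sum M_i-\rho$. Eliminating the classes shows that all but $\rho$ of these eigenvalues are within $o(1)$ of those of $C-B^*B$, which has trace $-e$. The other $\rho$ therefore sum to $\sum M_i-\rho+e+o(1)>\sum\lambda_i$. This contradicts interlacing.
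\end{proof}

\begin{lemma}\label{lem:paths}
After switching, $\Phi'$ is obtained from a signed digraph $H'$ by attaching $(M_i,L_i)$-lollipops at vertices $u_i'$, not necessarily distinct.
\end{lemma}
\begin{proof}
Let $H_0'$ be $\Phi'$ without the classes, and let $v_i'$ be their neighbours. By Weyl's inequalities, $\|H_0'\|=o(M)$ and, after relabelling, $M_i'=M_i+O(\sqrt n)$. So \eqref{eq:outlier} holds with primes, and gives $\lambda_i=M_i'+o(1)$. Hence $M_i'=M_i$, and the resolvent entries in the two versions of \eqref{eq:outlier} are equal.

For a vertex $w$ of degree $d$ in a principal submatrix of $H_i'$, the reciprocal of the resolvent entry at $w$ is
\begin{equation}\label{eq:step}
\lambda_i-(H_i')_{ww}-(1+o(1))\,d/\lambda_i ,
\end{equation}
and likewise for $H_i$. The last term is at most $\log n$. If several $v_j'$ coincided, then for the largest of their cliques, say the $i$-th, we would have $(H_i')_{v_i'v_i'}\ge n^{0.3}$. This contradicts \eqref{eq:step}, as $(H_i)_{v_iv_i}=0$. So the $v_j'$ are distinct, and each nonzero diagonal entry of $H_i'$ has modulus at least $n^{0.3}$.

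Comparing \eqref{eq:step} at $v_i$ and $v_i'$ now shows that $v_i'$ has diagonal entry $0$ and exactly one neighbour. Delete $v_i$ and $v_i'$. By \eqref{eq:schur}, the resolvent entries at their neighbours are again equal. After $L_i$ such steps we have found a pendant path in $H_0'$ that leads to a vertex $u_i'$. Like $u_i$, this vertex has at least two further neighbours. The paths start at distinct leaves and stop at vertices of degree at least $3$. So they are disjoint and contain no $u_j'$.
\end{proof}

\subsection{Approximating the profile}

Let $\cD$ be the union of the two discs $|z\mp2\sqrt{-1}|\le1$, and let $\|f\|_t$ denote the maximum of $|f|$ on $|z|\le t$.

\begin{lemma}\label{lem:approx}
The $u_i'$ are distinct. With these as the ports of $H'$, corresponding cyclic products of $H$ and $H'$ differ by at most $n^{-C_0b/30}$ on $\cD$.
\end{lemma}
\begin{proof}
For $S\subseteq\{1,\dots,\rho\}$, let $F_S$ and $F_S'$ be the characteristic polynomials of $H$ and $H'$ with the vertices indexed by $S$ deleted. Put $F_S'=0$ if two of these vertices coincide. Let $f=\chi_{H-P}$, $\mu=\min_\cD|f|$ and $R=n^{0.1}$.

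For $|z|\le n$ with $|\operatorname{Im}z|\ge1$, deleting a vertex changes $|\chi(z)|$ by a factor between $n^{-3}$ and $1$. Deleting the $u_i$ from $\Phi$, or the $u'_i$ from $\Phi'$, splits off the same lollipops. So at such $z$, all nonzero $F_S$ and $F_S'$ are within a factor $n^{O(1)}$ of $f$ in modulus.

A real-rooted polynomial does not decrease in modulus when $z$, with $|z|\le R$, is moved to $z_1=\re z+R\sqrt{-1}$. For $z_0\in\cD$, a root $\lambda$ of $f$ contributes a factor at most $1+3R/|z_0-\lambda|$ to $|f(z_1)/f(z_0)|$. Only $O(b)$ roots lie in $[-R^2,R^2]$, and the others contribute $e^{O(n/R)}$ together. Thus
\begin{equation}\label{eq:growth}
\|F_S\|_R,\ \|F_S'\|_R\le n^{O(b)}\mu .
\end{equation}

Consider an $(m,L)$-lollipop with $m\sim M$ and $L\ge b$. Its characteristic polynomial is $(x+1)^{m-1}w_L$, where $w_{-1}=m$, $w_0=x-m+1$ and $w_{j+1}=xw_j-w_{j-1}$. Put $g=w_L$ and $h=w_{L-1}$. Each has one root near $m$. The other roots lie in $[-2,2]$, by interlacing and because a lollipop is a line graph. With $U_j$ the characteristic polynomial of the path of order $j$, induction gives $U_Lh-U_{L-1}g=m$. We claim that if $E=E_1g-E_2h$ for polynomials $E_1,E_2$, then
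\begin{equation}\label{eq:annulus}
\|E_j\|_4\le e^{O(L)}\bigl(\|E\|_4+R^{-L}\|E_j\|_R\bigr)\qquad(j=1,2).
\end{equation}
Indeed, $E_1/h$ differs from $-U_{L-1}E/(mh)$ by a polynomial. Apply Cauchy's formula to $E_1/h$ on the annulus $3\le|z|\le R$, at a point of modulus $4$. On the outer circle, $|h|\ge(R-2)^{L-1}$. On the inner circle, the polynomial contributes nothing and the other term is at most $e^{O(L)}\|E\|_4$. The same argument applies to $E_2/g$, which differs from $-U_LE/(mg)$ by a polynomial.

Let $g_i,h_i$ belong to the $i$-th lollipop. For $T\subseteq\{j+1,\dots,\rho\}$ put
\[E_{j,T}=\sum_{S\subseteq\{1,\dots,j\}}(-1)^{|S|}(F_{S\cup T}-F'_{S\cup T})\prod_{i\in S}h_i\prod_{i\le j,\ i\notin S}g_i .\]
Cospectrality and \eqref{eq:bridge} give $E_{\rho,\emptyset}=0$. Moreover, $E_{j,T}=E_{j-1,T}\,g_j-E_{j-1,T\cup\{j\}}\,h_j$, and \eqref{eq:growth} gives $\|E_{j-1,T}\|_R\le n^{O(L_{j-1})}\mu$ for all $T$. By \eqref{eq:annulus} and downward induction, $\|E_{j-1,T}\|_4\le n^{-L_j/20}\mu$.

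For $j=1$ we obtain $|F_S-F_S'|\le n^{-C_0b/20}|f|$ on $\cD$. In particular no $F_S'$ is zero, so the $u_i'$ are distinct. The cyclic products are fixed polynomials in $x$ and the ratios $F_S/f$. These ratios are $n^{O(1)}$ on $\cD$, and the result follows.
\end{proof}

\subsection{Recovering the blocks}

\begin{theorem}\label{thm:force}
A signed digraph that is cospectral with an assembly is switching isomorphic to one obtained from the assembly by replacing the core with some signed digraph of the same order, on the same ports.
\end{theorem}
\begin{proof}
Let $B$ be a block, $t=\chi_B$, and let $u$ be one of its ports. Put $g(z)=t(z)^2/(z^2+4)^{\deg t+1}$. By the residue theorem,
\[y_u^*g(A)y_u=-\frac1{2\pi\sqrt{-1}}\oint_{\partial\cD}g(z)k_{uu}(z)\,dz,\]
and the same holds with primes. The left side is zero, and $|g|\le n^{O(b)}$ on $\partial\cD$. By Lemma \ref{lem:approx},
\[|t(A')y_u'|^2\le(4n^2+4)^{\deg t+1}\,(y_u')^*g(A')y_u'\le n^{O(b)-C_0b/30}<1 .\]
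The left side is an integer, so $t(A')y_u'=0$. Hence $tk'_{uv}$ and $tk'_{vu}$ lie in $\cO[x]$ for every port $v$.

Now take a cyclic product among the ports of $B$, or a product $k_{uv}k_{vu}$ with $v$ arbitrary. The difference of its two versions, multiplied by $t^3$, lies in $\cO[x]$ and has modulus below $1$ on a disc of radius $1$. By Cauchy's estimate for the leading coefficient, it is zero. So these cyclic products agree exactly. Lemma \ref{lem:ports} gives a map $\psi$, whose domain contains $\Lambda=\bigoplus_aW_a^\perp\oplus\Z^Q$ and $y_0$.

We show that $\psi$ is the identity on $\Lambda$, after switching and relabelling. Note that a vector over $\cO$ of squared norm $1$ or $2$ consists of one or two units, and that units have nonzero real part. Consider a group of a rigid vector, with coordinates $0,1,2,\dots$. The images of the $e_0-e_i$ have pairwise real inner product $1$, so their supports are pairwise intersecting pairs. Each support occurs at most $36$ times. So there are more than three supports, and they share a vertex. The images have equal entries at that vertex, and hence their supports are distinct. We may thus assume that $\psi(e_0-e_i)=e_0-e_i$.

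For any $z\in\Lambda$, the vector $\re\psi(z)-z$ is now constant on this group, with a value in $\frac12\Z$. It follows that the images of the other groups and of the $e_q$ avoid the group. The $e_q$ are mapped to distinct vertices, so we may assume that $\psi(e_q)=e_q$. Let $z$ be one of the remaining generators of some $W_a^\perp$. Each group in which $z$ has a nonzero entry contributes at least $1$ to $|\psi(z)|^2$, with equality only if $\psi(z)=z$ there. As $|\psi(z)|=|z|$, we get $\psi(z)=z$.

Thus $A'z=Bz$ for all $z\in\Lambda$, and $y_j'=y_j$ for $j\ge1$. A vector on $V(B)$ that is orthogonal to $\Lambda$ vanishes on $Q$ and is a multiple of $W_a$ on each class. If its entries lie in $\cO$ or in $\frac12\Z$ and have modulus at most $2$, then it is zero, since $W_a$ has an entry $1$ and an entry at least $5$. We use this three times.

First, apply it to the rows of $A'-B$, where $B$ is extended by zeros. It shows that $B$ is a union of components of $A'$. Second, apply it to $\re y_0'-y_0$. Together with $|y_0'|=|y_0|$, it gives $y_0'=y_0$. Third, let $v$ be a port that does not belong to $B$. For every port $u$ of $B$ we have $|k'_{uv}|=|H_{uv}|$ on the real line. So $k'_{uv}$ has no poles and is the constant $H'_{uv}$. Hence $y_v'$ is orthogonal to $\Lambda$ and vanishes on $B$, and $v$ is adjacent to the same ports of $B$ as in $H$.

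Every component of a block is adjacent to one of its own ports, so different blocks occupy disjoint vertex sets in $H'$. The edges that join blocks to earlier pieces are bridges, and can be switched to gain $1$. The remaining vertices form the new core.
\end{proof}

\section{Spectral determination}\label{sec:main}

\subsection{Cores that are determined by their profiles}

Let $X$ be typical. Apply Proposition \ref{prop:tune}, and then Proposition \ref{prop:gen} with $Q=V$ and $c=O(\log^2n)$. We obtain a connected unimodular signed digraph $A$ that contains $X$, with $r$ generators. These and their multiples by $\omega$ generate $\cO^{V(A)}$ over $\Z[A]$; for signed graphs the multiples are omitted. Add the standard ports for these vectors, and call the result $C(X)$, with port set $P_0$. Its order is at most $n+n^{0.2}$. By Lemma \ref{lem:typical} and interlacing, it satisfies the conditions on a core in Definition \ref{def:assembly}.

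\begin{lemma}\label{lem:core}
A signed digraph with ports $P_0$ and the same profile as $C(X)$ is switching isomorphic to $C(X)$, by a map that fixes the port labels.
\end{lemma}
\begin{proof}
The orders agree, and the map $\psi$ of Lemma \ref{lem:ports} is defined on all of $\cO^{V(A)}$. Two vectors of norm $1$ have the same support exactly when their real inner product is nonzero. Hence $\psi(\varepsilon e_v)=\alpha_v\kappa_v(\varepsilon)e_{\pi(v)}$ for $\varepsilon\in\cO$, where $\pi$ is a bijection, $\alpha_v$ is a unit, and $\kappa_v$ is the identity or complex conjugation. The relation $\psi A=A'\psi$ forces $\kappa_v=\kappa_w$ for adjacent $v,w$. As $A$ is connected, $\psi$ is a switching isomorphism, and it maps $y_j$ to $y_j'$.
\end{proof}

\subsection{A large supply of pendant subgraphs}

A block with its standard ports and a lollipop at each port, as in Definition \ref{def:assembly}, is called a \emph{completed block}.

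\begin{lemma}\label{lem:seeds}
There is a family of blocks of a common order $O(n^{0.9})$ such that, for any fixed choice of lollipops, there is a port $v$ for which $G_v$ takes at least $\exp(n^{1.7})$ different values in $\mathbb Q(x)$ on the completed blocks.
\end{lemma}
\begin{proof}
Take any graph on $\lfloor n^{0.9}\rfloor$ vertices and attach $T_1$ at each vertex. Apply Proposition \ref{prop:gen} with $Q=V$, and put $y_0=y_1$. Keep the blocks of the most frequent order. A completed block has $n^{O(n)}$ labelled induced subgraphs, so we obtain $\exp(\Omega(n^{1.8}))$ switching isomorphism classes. By Theorem \ref{thm:force}, with empty core, their spectra are distinct.

Every eigenvalue of a completed block is an eigenvalue of a lollipop or a pole of $G_v$ for some port $v$. Otherwise its eigenvector would be supported on the block and orthogonal to $y_1,\dots,y_r$, which is impossible as these generate. So each tuple $(G_v)_v$ is compatible with $2^{O(n)}$ spectra. There are boundedly many ports, and the claim follows.
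\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $m=m(n)$ be an integer with $n/(\log\log n)^{1/3}\le m\le n$. All but a proportion $o(1)$ of the signed digraphs on $n$ labelled vertices are induced subgraphs of a DES signed digraph of order $n+m$. The same holds within the class of signed graphs.
\end{theorem}
\begin{proof}
Let $\cT$ be any set of at least $e^{-n}7^{\binom n2}$ typical signed digraphs. By Lemma \ref{lem:typical}, it suffices to show that some $X\in\cT$ has such an extension. By Lemma \ref{lem:core}, each profile of $C(X)$ arises from $n^{O(n)}$ choices of $X$. At the cost of a factor $n^{O(n)}$ in $|\cT|$, we may assume that the $C(X)$ have a common order and distinct profiles.

At each $v\in P_0$ we shall attach a chain of three completed blocks. The first two are screens, rooted at their ports $q_0$, and the next member of the chain is attached at that same port. The third comes from Lemma \ref{lem:seeds}. The total number $\rho$ of ports is an absolute constant. Fix $M_i=\lfloor M\rfloor+i\lceil n^{0.6}\rceil$ and lengths $L_i=O(b)$ as in Definition \ref{def:assembly}, and reserve the lollipop with index $\rho$ for one of the third blocks.

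Let $\Gamma$ be a completed screen for $\Theta$, rooted at $q_0$, possibly with something further attached at $q_0$. For $\theta\in\Theta$, the graph $\Gamma-q_0$ has a $\theta$-eigenvector that is not orthogonal to the column of $q_0$. By \eqref{eq:schur},
\begin{equation}\label{eq:screen}
G_\Gamma(\theta)=0\qquad(\theta\in\Theta).
\end{equation}

\emph{Step 1: from the profile to one polynomial.} Let $\Psi_X$ be $C(X)$ with its lollipops, and put $P_1=P_0$. By \eqref{eq:bridge}, the vector $(\chi_{\Psi_X-S})_{S\subseteq P_1}$ is an invertible triangular transform of the profile. So it determines $X\in\cT$. We remove the ports from $P_1$ one at a time, while maintaining this property.

For $v\in P_1$, put $F_X=(\chi_{\Psi_X-S})_S$ and $F_X^v=(\chi_{\Psi_X-S-v})_S$, where $S$ ranges over the subsets of $P_1\setminus\{v\}$. Apply Proposition \ref{prop:hash} to the $F_X$, replace $\cT$ by $\cT'$, and attach the completed screen $\Gamma$ at $v$. For the enlarged $\Psi_X$, the vector belonging to $P_1\setminus\{v\}$ is $\chi_\Gamma(F_X-G_\Gamma F_X^v)$. By \eqref{eq:screen}, it determines the values of $F_X$ on $\Theta$. Hence it determines $F_X$, then $F_X^v$, and so $X$. Once $P_1$ is empty, $\chi_{\Psi_X}$ determines $X\in\cT$.

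\emph{Step 2: few competitors.} Apply Proposition \ref{prop:hash} once more, to the polynomials $\chi_{\Psi_X}$. It gives a screen for a set $\Theta$ such that, after shrinking $\cT$, the values of $\chi_{\Psi_X}$ on $\Theta$ determine $X$. Use this screen as the second block of every chain. We still have $|\cT|\ge n^{-O(n)}7^{\binom n2}$.

Let $C'$ be any signed digraph with the same order and ports as our cores. Let $\Psi'$ be obtained from it by attaching the same lollipops and first blocks. Say that $C'$ \emph{matches} $X$ if $\chi_{\Psi'}$ and $\chi_{\Psi_X}$ agree on $\Theta$. Each $C'$ matches at most one $X\in\cT$, and there are at most $\exp(O(n^{1.2}))7^{\binom n2}$ choices of $C'$. We can therefore fix an $X\in\cT$ with at most $\exp(O(n^{1.2}))$ matches. This list does not depend on the third blocks.

\emph{Step 3: no competitors.} The orders of all pieces are now known, and they sum to $n+O(M)<n+m$. Increase $L_\rho$ by a multiple of $3$, and $M_\rho$ by at most $2$, to make the total $n+m$. Choose the third blocks independently, rooted at the ports given by Lemma \ref{lem:seeds}, so that each of their functions $G$ is uniform on at least $\exp(n^{1.7})$ values. Let $\Phi$ be the resulting assembly with core $C(X)$.

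Let $\sigma_v$ be the function $G$ of the whole chain at $v$. By \eqref{eq:schur}, it is obtained from that of the third block by a fixed M\"obius transformation over $\mathbb Q(x)$. By \eqref{eq:bridge}, replacing the core by $C'$ preserves the spectrum only if
\[\sum_{S\subseteq P_0}(-1)^{|S|}\Delta_S\prod_{v\in S}\sigma_v=0 .\]
Here $\Delta_S$ is the difference of the characteristic polynomials of the two cores, with their lollipops attached and $S$ deleted. If the profiles differ, some $\Delta_S$ is nonzero. By \ref{sz}, the equation then holds with probability at most $|P_0|\exp(-n^{1.7})$. So we can fix the third blocks so that it fails for every match of $X$ whose profile differs from that of $C(X)$.

Finally, let $\Phi'$ be cospectral with $\Phi$. By Theorem \ref{thm:force}, we may assume that it arises by replacing the core with some $C'$. Apply \eqref{eq:bridge} to the edges between the first and second blocks, cancel the common factors $\chi_{\Gamma_j}$, and evaluate on $\Theta$. By \eqref{eq:screen}, $C'$ matches $X$. By the choice of the third blocks, it has the same profile as $C(X)$. Lemma \ref{lem:core} gives a switching isomorphism between the cores. It extends to $\Phi$ and $\Phi'$, because all other parts are real and are attached by bridges. Thus $\Phi$ is DES.
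\end{proof}

\begin{corollary}
The number of switching isomorphism classes of DES signed digraphs of order $n$ is
\[7^{\binom n2-O\left(n^2/(\log\log n)^{1/3}\right)}=7^{(1-o(1))\binom n2}.\]
For signed graphs that are determined by their spectra among signed graphs, the same formula holds with $3$ in place of $7$.
\end{corollary}
\begin{proof}
Put $m=\lceil2n/(\log\log n)^{1/3}\rceil$ and apply Theorem \ref{thm:main} to order $n-m$. This gives $(1-o(1))7^{\binom{n-m}2}$ labelled DES signed digraphs of order $n$, which differ on their first $n-m$ vertices. A switching isomorphism class has at most $2\cdot6^nn!$ members. Signed graphs are counted in the same way.
\end{proof}

\section{Open questions}

\begin{question}
Are almost all signed digraphs DES? Our construction adds large cliques, so it says nothing about a random signed digraph itself.
\end{question}

\begin{question}
Can every signed digraph of order $n$ be made DES by adding $o(n)$ vertices? Do $n^{1-c}$ vertices suffice for almost all of them, for some $c>0$?
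\end{question}

\begin{question}
Does Theorem \ref{thm:main} hold for every finite group of complex gains? Does it hold for symmetric $\pm1$-matrices, which Vu \cite{V} conjectures to be almost all determined by their spectra?
\end{question}

\end{document}
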